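\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\ket}[1]{|#1\rangle}
\def\ot{\otimes}
\theoremstyle{plain}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\sc Remark}
\begin{document}

\begin{center}
{\large\sc Tensor space representations of the Temperley--Lieb algebra:\\[1mm]
short proofs of Bytsko's theorems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Orthogonal projections in ${\mathbb C}^n\ot{\mathbb C}^n$ that generate
unitary representations of the Temperley--Lieb algebra $TL_N(Q)$ are studied.
Bytsko classified those whose range is spanned by one or two Clebsch--Gordan
basis vectors of $U_q(su_2)$, either at $q=1$ or for all $q>0$ at once.
A short proof of this classification is given. It treats all spins together
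and needs neither the explicit formula for the Clebsch--Gordan coefficients
nor a search through the low spins. In rank two, a trace computation gives
$3Q=2n$, and two rows of the Casimir eigenvalue equation give $Q\leq2$.
Short proofs are also given of Bytsko's trace and unitarity criteria, and of
his theorem on the values of $Q$ for ranks $r>n^2/4$ in its later, sharp form.
\end{abstract}

\section{Introduction}

The Temperley--Lieb algebra $TL_N(Q)$ originates in statistical
mechanics~\cite{TL} and underlies Jones' work on the index of
subfactors~\cite{Jo}. Its generators $T_1,\ldots,T_{N-1}$ obey $T_k^2=QT_k$ and
$T_kT_{k\pm1}T_k=T_k$, and non--adjacent generators commute.
In a tensor space representation, $T_k$ acts on $({\mathbb C}^n)^{\ot N}$ as a
fixed matrix $T$ placed in the factors $k$ and $k+1$.
We write $M_n$ for the complex $n\times n$ matrices, $I_n$ for the identity,
and $E_{ij}$ for the matrix units.

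\begin{defn}
Let $Q>0$. A non--zero matrix $T\in M_{n^2}$ is called a solution if
\begin{align*}
&(\mathrm{T1})\quad T^*=T, &&(\mathrm{T2})\quad T^2=Q\,T,\\
&(\mathrm{T3})\quad T_{12}T_{23}T_{12}=T_{12},
&&(\mathrm{T4})\quad T_{23}T_{12}T_{23}=T_{23},
\end{align*}
where $T_{12}=T\ot I_n$ and $T_{23}=I_n\ot T$.
\end{defn}

The first two conditions say that $T=QP$ for an orthogonal projection $P$,
whose rank we denote by~$r$. The basic examples have $r=1$. They come from the
invariant vector in the tensor square of a simple module of $su_2$ or
$U_q(su_2)$, see \cite{BB,BK}.

Bytsko \cite{By1} took up the case of arbitrary rank. He found two criteria
for $QP$ to be a solution (Theorems 1 and 2 there) and showed that $Q$ is
confined to a finite set when $4r>n^2$ (Theorem~4). His paper culminates in the
classification of the solutions spanned by one or two Clebsch--Gordan basis
vectors (Theorems 5 and~6). This is the result with by far the longest proof,
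and it is our main subject.

The proof in \cite{By1}, the only one known to us, starts from the explicit
formula for the Clebsch--Gordan coefficients. In rank one, it estimates a ratio
of factorials and checks the remaining cases. In rank two, it rules out the
spins $S\geq9/2$ in four separate cases. The spins $S\leq4$, which carry $7524$
pairs of vectors, are left to an inspection that is not written out.

Our aim is a proof that can be checked completely by hand. The only property
of the coefficients it needs, besides their symmetries, is their three--term
recurrence. We also reprove the criteria and the restriction on~$Q$.
Thus the four theorems below are all due to Bytsko, and our contribution lies
in the proofs. No result of his papers is assumed. The ideas taken from them
are identified in the remarks.

Section~2 states the criteria, Section~3 the restriction on $Q$, and Section~4
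the classification, which does not depend on Section~3.
All proofs are collected in the Appendix.

\section{Two criteria for a projection}

To a vector $v=\sum_{i,j}V_{ij}\,e_i\ot e_j$ we attach its coefficient matrix
$V\in M_n$. Let $v_1,\ldots,v_r$, $r\geq1$, be an orthonormal basis of the range
of an orthogonal projection $P\in M_{n^2}$, and put
\begin{equation}\label{W}
 W=\sum_{s,k=1}^r E_{sk}\ot V_k\bar V_s\ \in M_{nr}.
\end{equation}

\begin{thm}[\cite{By1}, Theorems 1 and 2]\label{crit}
a) For $Q>0$, the matrix $QP$ is a solution if and only if $QW$ is unitary.\\
b) Let $P_{12}P_{23}\neq0$. Some positive multiple $QP$ is a solution if and
only if
\begin{equation}\label{trace}
 \bigl(\tr(P_{12}P_{23})\bigr)^2=nr\,\tr\bigl((P_{12}P_{23})^2\bigr),
\end{equation}
and then $Q^2=nr/\tr(P_{12}P_{23})$.
\end{thm}

\begin{rem}
In \cite{By1}, part b) is proved by a discriminant argument, and part a) is
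deduced from it by expanding the traces. Both parts are immediate once $W$ is
recognized as the matrix of inner products between orthonormal bases of the
ranges of $P_{23}$ and $P_{12}$. For $r=1$, see also \cite[Lemma~1.4]{HN}.
\end{rem}

\section{On the values of $Q$}

\begin{thm}[\cite{By1}, Theorem 4; \cite{By3}, Theorem 1]\label{range}
Let $T\in M_{n^2}$ be a solution of rank $r$. If $4r>n^2$ or $Q<2$, then
\[
 Q^2=n^2/r\in\{1,2,3\}.
\]
\end{thm}

Theorem~4 of \cite{By1} asserts that, if
$4\cos^2\frac{\pi}{m+2}\leq n^2/r<4\cos^2\frac{\pi}{m+3}$, then
$Q=2\cos\frac{\pi}{k+2}$ for some $k\in\{1,\ldots,m\}$.
Theorem~\ref{range} gives this with $k=m\in\{1,2,4\}$.

\begin{rem}
The sharp form was proved in \cite{By3} by means of a cubic identity for the
Jones--Wenzl projectors and the location of the zeros of the Chebyshev
polynomials. Lechner \cite{Le} recovers it from subfactor theory and Wenzl's
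results on Hecke algebras; see also Rowell and Wang~\cite{RW}.
We keep three known ingredients, each rederived in the Appendix.
They are Wenzl's recursion and its use of positivity \cite{We}, the rank
recursion and the integrality argument of \cite{By1,By3}, and the multiplication
by $T_{N+1}$ on both sides, as in \cite{By3}. The cubic identity and the
analysis of zeros are replaced by the monotonicity of one continued fraction.
\end{rem}

\section{Solutions of rank one and two from $U_q(su_2)$}

\subsection{The Clebsch--Gordan basis}

Fix $q>0$ and a spin $S\in\{0,\frac12,1,\ldots\}$. Put $n=2S+1$ and
$[k]=(q^k-q^{-k})/(q-q^{-1})$, with $[k]=k$ at $q=1$.
The spin $S$ module of $U_q(su_2)$ has an orthonormal basis
$e_0,\ldots,e_{n-1}$, where $e_p$ has weight $S-p$. The action and the
comultiplication, in the conventions of \cite{By1}, are
\begin{gather*}
 Ke_p=q^{S-p}e_p,\qquad X^+e_p=\sqrt{[p][n-p]}\;e_{p-1},\qquad X^-=(X^+)^t,\\
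 \Delta(X^\pm)=X^\pm\ot K+K^{-1}\ot X^\pm .
\end{gather*}
The tensor square contains each of the spins $J=0,1,\ldots,2S$ exactly once.
Let $\ket{J,m}_q$, $|m|\leq J$, be the real unit vector of weight $m$ in the
summand of spin~$J$. Its sign will not matter. It is a combination of the
vectors $e_{i,j}=e_i\ot e_j$ with $i+j=n-1-m$, and among such combinations it is
determined up to a scalar by the Casimir equation
\begin{equation}\label{cas}
 \Delta(X^-)\Delta(X^+)\,\ket{J,m}_q=\bigl([J][J+1]-[m][m+1]\bigr)\ket{J,m}_q .
\end{equation}

At $q=1$ we omit the subscript, and two standard symmetries are available.
The flip of the tensor factors commutes with $\Delta(X^\pm)$, so the coefficient
matrix of $\ket{J,m}$ is symmetric or antisymmetric. The reversal
$e_p\mapsto e_{n-1-p}$ interchanges $X^+$ and $X^-$, so, applied in both factors,
it takes $\ket{J,m}$ to $\pm\ket{J,-m}$.

\subsection{Classification of TL vectors and TL pairs}

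\begin{defn}
Take one vector $\ket{J,m}_q$, or two such vectors with different labels, and
let $P$ be the orthogonal projection onto their span. If $QP$ is a solution for
some $Q>0$, we speak of a TL vector or a TL pair, respectively.
\end{defn}

\begin{thm}[\cite{By1}, Theorem 5]\label{one}
a) At $q=1$, the TL vectors are exactly
\[
 \ket{0,0}\ \text{ for every } S,\qquad
 \ket{1,0}\ \text{ for } S=\tfrac12,\qquad
 \ket{2,0}\ \text{ for } S=\tfrac32 .
\]
Each of them has $Q=2S+1$.\\
b) The vectors that are TL for all $q>0$ are exactly $\ket{0,0}_q$ for every $S$
and $\ket{1,0}_q$ for $S=\frac12$. Each of them has $Q=[2S+1]$.
\end{thm}

\begin{thm}[\cite{By1}, Theorem 6]\label{two}
a) At $q=1$, TL pairs exist only for $S=1$. They are the eight unordered pairs
of vectors of different weights taken from
\[
 \ket{2,1},\quad \ket{1,1},\quad \ket{1,0},\quad \ket{1,-1},\quad \ket{2,-1}.
\]
Each of them has $Q=2$.\\
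b) The pairs that are TL for all $q>0$ are exactly
$\{\ket{2,1}_q,\ket{1,-1}_q\}$ and $\{\ket{1,1}_q,\ket{2,-1}_q\}$ for $S=1$.
Both have $Q=q^2+q^{-2}$.
\end{thm}

Call a vector \emph{flat} if its non--zero coefficients all have the same
modulus. The reason for Theorem~\ref{two} is the following. At $q=1$, both
members of a TL pair are flat and have exactly $Q=2n/3$ non--zero coefficients
(Lemma~\ref{count}). A flat vector $\ket{J,m}$ with $m\neq0$ has at most two
(Lemma~\ref{flat}). Since the two weights cannot both vanish, $n=3$.

\begin{rem}
Several ideas come from \cite{By1}: settling $q=1$ first, the block equations
(\ref{ABC}), the flatness of a TL pair (obtained there from a singular value
decomposition), and the comparison of the first three coefficients.
The recurrence (\ref{rec}) is classical \cite{SG}. It is a form of the difference
equation for the Hahn polynomials, cf.~\cite{Ko}. The ratio $Q/n=2/3$ occurs in
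examples in \cite{By2}, and solutions of the shape (\ref{shape}) appear in
\cite{By2,By3}. The new steps are the necessity of $3Q=2n$ and the bound of
Lemma~\ref{flat}a) for all spins, which together remove the inspection of
$S\leq4$, and the sign argument for Lemma~\ref{flat}b), which removes the
factorial estimates.
\end{rem}

\appendix
\section{Appendix}

\begin{proof}[\bf Proof of Theorem~\ref{crit}]
Let $F$ and $G$ be the $n^3\times nr$ matrices with the orthonormal columns
$v_k\ot e_j$ and $e_i\ot v_s$, respectively. Then $P_{12}=FF^*$ and
$P_{23}=GG^*$. Also $G^*F=W$, since
$\langle e_i\ot v_s,\,v_k\ot e_j\rangle=(V_k\bar V_s)_{ij}$. Hence
\[
 P_{12}P_{23}P_{12}=F\,W^*W\,F^*,\qquad P_{23}P_{12}P_{23}=G\,WW^*\,G^* .
\]
So (T3) and (T4) for $QP$ read $Q^2W^*W=I_{nr}$ and $Q^2WW^*=I_{nr}$, which
proves~a).

If $\lambda_1,\ldots,\lambda_{nr}\geq0$ are the eigenvalues of $W^*W$, then
(\ref{trace}) reads $(\sum\lambda_i)^2=nr\sum\lambda_i^2$. By the Cauchy--Schwarz
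inequality, this holds exactly when all $\lambda_i$ are equal. Their common value
is then $\tr(P_{12}P_{23})/(nr)$, and it is positive because
$FW^*G^*=P_{12}P_{23}\neq0$. So b) follows from~a).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{range}]
Let $\Pi_N$ be the orthogonal projection in $({\mathbb C}^n)^{\ot N}$ onto the
common kernel of $T_1,\ldots,T_{N-1}$, with $\Pi_0=1$ and $\Pi_1=I_n$, and let
$d_N$ be its rank. In products, operators are extended by identity factors on
the right. Put $x=n/\sqrt r$ and
\[
 u_1(z)=z,\qquad u_{N+1}(z)=z-1/u_N(z).
\]
We claim that, as long as $\Pi_0,\ldots,\Pi_{N-1}$ are non--zero,
\begin{equation}\label{ind}
 T_N\Pi_NT_N=u_N(Q)\;\Pi_{N-1}\ot T,\qquad d_N=\sqrt r\,u_N(x)\,d_{N-1}.
\end{equation}
This is clear for $N=1$. Assume it for $N$, and let $\Pi_N\neq0$. Then $u_N(x)>0$.
The operator $Y=T_N\Pi_N$ is non--zero, because $T_{N+1}YT_{N+1}=\Pi_N\ot T$.
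By (\ref{ind}), $YY^*$ is $Q\,u_N(Q)$ times an orthogonal projection of rank
$rd_{N-1}$. Hence $u_N(Q)>0$, and $Y^*Y=Q\,\Pi_NT_N\Pi_N$ is the same multiple of
an orthogonal projection of the same rank. Within the range of $\Pi_N\ot I_n$,
the kernel of $Y$ is the range of $\Pi_{N+1}$. Therefore
\[
 \Pi_{N+1}=\Pi_N-u_N(Q)^{-1}\,\Pi_NT_N\Pi_N,\qquad d_{N+1}=nd_N-rd_{N-1}.
\]
Multiplying the first equality by $T_{N+1}$ on both sides, and dividing the
second by $\sqrt r\,d_N$, we obtain (\ref{ind}) for $N+1$.

If $u_N(z)>0$, then $u_{N+1}(z)\leq u_N(z)-(2-z)$. One of $Q$, $x$ is less
than~$2$, so the sequences $u_N(Q)$ and $u_N(x)$ cannot both stay positive.
Thus there is a first $N$ with $\Pi_N=0$. Both sequences are positive before
this index, and (\ref{ind}) gives
\[
 u_N(Q)=u_N(x)=0 .
\]
But $y<z$ and $0<u_k(y)<u_k(z)$ imply $u_{k+1}(y)<u_{k+1}(z)$. Hence $Q=x<2$.

Finally, the products $U_k=u_1\cdots u_k$ satisfy $U_{k+1}=zU_k-U_{k-1}$, so they
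are monic polynomials in $z$ with integer coefficients. As $U_N(x)=0$, the
rational number $x^2\in(0,4)$ is an algebraic integer. So it is $1$, $2$ or~$3$.
\end{proof}

The classification rests on two lemmas. In the first of them, $q=1$.

\begin{lem}\label{flat}
a) If $\ket{J,m}$ is flat and $m\neq0$, then it has at most two non--zero
coefficients.\\
b) The vector $\ket{J,0}$ is flat with $n$ non--zero coefficients if and only if
$J=0$ or $(n,J)\in\{(2,1),(4,2)\}$.
\end{lem}

\begin{proof}
By the reversal symmetry we may take $m\geq0$. Put $L=n-1-m$ and write
$\ket{J,m}=\sum_{p=0}^Lc_p\,e_{p,L-p}$. Equation (\ref{cas}) reads
\begin{equation}\label{rec}
 \mu\,c_p=(a_p+a_{L-p})\,c_p+b_p\,c_{p-1}+b_{p+1}\,c_{p+1},\qquad 0\leq p\leq L,
\end{equation}
where
\[
 \mu=J(J+1)-m(m+1),\qquad a_p=p(n-p),\qquad b_p=\sqrt{a_p\,a_{L+1-p}}\,.
\]
Here $b_0=b_{L+1}=0$ and $b_1,\ldots,b_L>0$. So $c_0$ determines all the $c_p$,
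and hence
\begin{equation}\label{c0}
 c_0\neq0\quad\text{for every vector } \ket{J,m},\ m\geq0 .
\end{equation}
We rescale a flat vector so that $c_0=1$ and all $c_p\in\{0,\pm1\}$.

a) Let $m>0$. We may assume $L\geq2$. The rows $p=0,1$ of (\ref{rec}) are
\[
 \mu=a_L+b_1c_1,\qquad \mu\,c_1=(a_1+a_{L-1})\,c_1+b_1+b_2c_2 .
\]
Since $a_1+a_{L-1}-a_L=2(L-1)$, eliminating $\mu$ gives
\begin{equation}\label{key}
 2(L-1)\,c_1+b_1(1-c_1^2)+b_2\,c_2=0 .
\end{equation}
Moreover,
\begin{equation}\label{bb}
 b_1^2=L\cdot(m+1)(L+m),\qquad b_2^2=2(L-1)\cdot(m+2)(L+m-1).
\end{equation}
If $c_1=\pm1$, then (\ref{key}) forces $b_2=2(L-1)$, whereas (\ref{bb}) and $m>0$
give $b_2>2(L-1)$. So $c_1=0$, and (\ref{key}) forces $b_1=b_2$.
In (\ref{bb}), the factors before and after the dot each increase by $L-2$ from
$b_1^2$ to $b_2^2$. Hence $L=2$, and only $c_0$ and $c_2$ are non--zero.

b) For $m=0$ we have $a_{L-p}=a_{p+1}$ and $b_p=a_p$. Let all $c_p$ be $\pm1$.
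Put $w_0=w_n=0$ and $w_p=a_p(1+c_{p-1}c_p)\in\{0,2a_p\}$ for $0<p<n$.
Multiplied by $c_p$, equation (\ref{rec}) becomes
\[
 J(J+1)=w_p+w_{p+1},\qquad 0\leq p<n .
\]
So $w_p=0$ for even $p$, and $w_p=J(J+1)$ for odd~$p$. If $J\neq0$, then $n$ is
even and $2p(n-p)=J(J+1)$ for all odd $p<n$. A quadratic equation has at most two
roots, so $n=2$ or $n=4$, and then $J=1$ or $J=2$, respectively.
Conversely, the sequences $c_p=(-1)^p$, $(1,1)$ and $(1,1,-1,-1)$ satisfy the
recurrence in the three cases.
\end{proof}

\begin{lem}\label{count}
Let $r=2$ and let $QW$ be unitary. Suppose that each of $V_1,V_2$ is real, is
symmetric or antisymmetric, and has at most one non--zero entry in each row.
Then:\\
a) $v_1$ and $v_2$ are flat, and each has exactly $Q$ non--zero coefficients;\\
b) $V_1^2V_2V_1=0$;\\
c) no row vanishes in both $V_1$ and $V_2$, and $3Q=2n$.
\end{lem}

\begin{proof}
Let $V_s^t=\varepsilon_sV_s$, and put $A=V_2V_1$, $B=V_1V_1^t$, $C=V_2V_2^t$.
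The matrices $B$ and $C$ are diagonal and non--negative, with trace one. We have
\[
 W=\begin{pmatrix}I_n&0\\0&\varepsilon_2I_n\end{pmatrix}
   \begin{pmatrix}B&A\\A^t&C\end{pmatrix}
   \begin{pmatrix}\varepsilon_1I_n&0\\0&I_n\end{pmatrix}.
\]
So the symmetric middle factor has square $Q^{-2}I_{2n}$, that is,
\begin{equation}\label{ABC}
 B^2+AA^t=Q^{-2}I_n=C^2+A^tA,\qquad BA+AC=0 .
\end{equation}
The last equation says $(B_{ii}+C_{jj})A_{ij}=0$. Since $B_{ii},C_{jj}\geq0$, it
gives $BA=AC=0$, and in particular~b). The other two equations now yield
$B^3=Q^{-2}B$ and $C^3=Q^{-2}C$. Thus $QB$ and $QC$ are diagonal projections of
trace $Q$, which is~a).

A common zero row of $V_1$ and $V_2$ would be a zero row of $B^2+AA^t$, so there
is none. Hence $(I_n-QB)(I_n-QC)=0$, and taking the trace gives
$Q^2\tr(BC)=2Q-n$. Since $\tr(AA^t)=\tr(BC)$, the trace of the first equation in
(\ref{ABC}), multiplied by $Q^2$, reads $Q+(2Q-n)=n$.
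\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{one}]
Here $W=V^2$. If $m\neq0$, then $V$ has a zero row, so $W$ is singular.
For $v=\ket{J,0}_q=\sum_pc_p\,e_{p,n-1-p}$, the matrix $W$ is diagonal, and
Theorem~\ref{crit} says that $v$ is a TL vector exactly when
\begin{equation}\label{cc}
 |c_p\,c_{n-1-p}|=1/Q\qquad\text{for all } p .
\end{equation}

a) At $q=1$ we have $c_{n-1-p}=\pm c_p$. So (\ref{cc}) means that $v$ is flat with
$n$ non--zero coefficients and $Q=n$. Lemma~\ref{flat}b) gives the list.

b) Only the vectors from a) can qualify. For any $q$,
\begin{equation}\label{raise}
 \Delta(X^+)\,v=\sum_{p=1}^{n-1}\sqrt{[p][n-p]}\;q^{p-S}\,
 \bigl(c_p+q^{-1}c_{p-1}\bigr)\,e_{p-1,n-1-p}.
\end{equation}
This vanishes for $J=0$. Hence $\ket{0,0}_q$ has $c_p=(-1)^pq^{S-p}/\sqrt{[n]}$,
and (\ref{cc}) holds with $Q=[n]$. For $n=2$, the vector $\ket{1,0}_q$ is
orthogonal to $\ket{0,0}_q$. So it has $(c_0,c_1)=(1,q)/\sqrt{1+q^2}$, and
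(\ref{cc}) holds with $Q=[2]$.

For $n=4$ and $J=2$, take the inner product of (\ref{cas}) with $e_{0,3}$.
Using (\ref{raise}) and $\Delta(X^-)=\Delta(X^+)^t$, we get
$[3]\,q^{-2}(c_1+q^{-1}c_0)=[2][3]\,c_0$, that is,
$c_1=q^{-1}(q^4+q^2-1)\,c_0$. This vanishes at some $q\in(0,1)$, and (\ref{cc})
fails there.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{two}]
a) Consider a TL pair at $q=1$. By Theorem~\ref{crit}, Lemma~\ref{count} applies.
If both weights were zero, then by (\ref{c0}) and $V_s^t=\pm V_s$, each $V_s$ would
map $e_0$ and $e_{n-1}$ to non--zero multiples of each other. This contradicts
$V_1^2V_2V_1=0$. So one of the two vectors has non--zero weight. It is flat with
$Q$ non--zero coefficients, and therefore $Q\in\{1,2\}$ by Lemma~\ref{flat}a).
Now $3Q=2n$ gives
\[
 Q=2,\qquad n=3 .
\]

For $n=3$ and any $q$ we have, up to normalization,
\begin{equation}\label{list}
\begin{gathered}
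\begin{aligned}
 \ket{2,1}_q&=e_{0,1}+q^2e_{1,0}, &\qquad \ket{2,-1}_q&=e_{1,2}+q^2e_{2,1},\\
 \ket{1,1}_q&=q^2e_{0,1}-e_{1,0}, & \ket{1,-1}_q&=q^2e_{1,2}-e_{2,1},
\end{aligned}\\
 \ket{1,0}_q=q\,e_{0,2}+(q^2-1)\,e_{1,1}-q\,e_{2,0}.
\end{gathered}
\end{equation}
The first line comes from $\Delta(X^-)e_{0,0}$ and $\Delta(X^+)e_{2,2}$, the second
from orthogonality, and the third from $\Delta(X^-)\ket{1,1}_q$.
At $q=1$ the other four basis vectors are multiples of $e_{0,0}$, $e_{2,2}$,
$e_{0,2}-e_{1,1}+e_{2,0}$ and $e_{0,2}+2e_{1,1}+e_{2,0}$.
They are excluded by Lemma~\ref{count}a), since none has exactly two non--zero
coefficients. Two vectors from (\ref{list}) of equal weight are excluded by
Lemma~\ref{count}c).

At $q=1$, each of the eight remaining pairs has the shape
\begin{equation}\label{shape}
 v_1=\alpha\,e_{i,j}+\beta\,e_{j,i},\qquad v_2=\gamma\,e_{k,j}+\delta\,e_{j,k},
 \qquad \{i,j,k\}=\{0,1,2\}.
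\end{equation}
For any unit vectors of this shape with non--zero real coefficients,
\[
 W=\begin{pmatrix}
 \alpha\beta\,(E_{ii}+E_{jj}) & \beta\gamma\,E_{ki}\\
 \alpha\delta\,E_{ik} & \gamma\delta\,(E_{jj}+E_{kk})
 \end{pmatrix}
\]
has exactly one non--zero entry in each row and each column. So $QW$ is unitary
exactly when all these entries have modulus $1/Q$, that is, when
\begin{equation}\label{ratio}
 |\alpha/\beta|=|\gamma/\delta|,\qquad Q=|\alpha/\beta|+|\beta/\alpha| .
\end{equation}
At $q=1$ both ratios equal one, so all eight pairs are TL pairs with $Q=2$.

b) Only these eight pairs can qualify. Let $q\neq1$. The four pairs with weights
$1$ and $-1$ still have the shape (\ref{shape}), with $(i,j,k)=(0,1,2)$.
By (\ref{list}), $|\alpha/\beta|$ is $q^{-2}$ for $\ket{2,1}_q$ and $q^2$ for
$\ket{1,1}_q$, while $|\gamma/\delta|$ is $q^{-2}$ for $\ket{1,-1}_q$ and $q^2$
for $\ket{2,-1}_q$. So (\ref{ratio}) selects the two stated pairs and gives
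$Q=q^2+q^{-2}$.

In the other four pairs, $v_1$ has weight $\pm1$ and $v_2=\ket{1,0}_q$.
Orthogonality of the two block rows of $W$ would mean
\[
 V_1^2\,(V_1V_2)^t=-V_2V_1\,(V_2^2)^t .
\]
The range $R$ of $V_1$ is one of the planes $\mathrm{span}(e_0,e_1)$ and
$\mathrm{span}(e_1,e_2)$. For $q\neq1$, the matrix $V_2$ is invertible and
interchanges these planes. So the range of the left side lies in $R$, and the
range of the right side is the other plane. Hence these are not TL pairs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} M.\,T.~Batchelor and M.\,N.~Barber,
\emph{Spin-$s$ quantum chains and Temperley--Lieb algebras},
J.~Phys.~A {\bf 23} (1990), L15.

\bibitem{BK} M.\,T.~Batchelor and A.~Kuniba,
\emph{Temperley--Lieb lattice models arising from quantum groups},
J.~Phys.~A {\bf 24} (1991), 2599.

\bibitem{By1} A.~Bytsko,
\emph{Tensor space representations of Temperley--Lieb algebra via orthogonal
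projections of rank $r\geq1$}, arXiv:1503.06461.

\bibitem{By2} A.~Bytsko,
\emph{Tensor space representations of Temperley--Lieb algebra and generalized
permutation matrices}, arXiv:1505.02703.

\bibitem{By3} A.~Bytsko,
\emph{A relation for the Jones--Wenzl projector and tensor space representations
of the Temperley--Lieb algebra}, arXiv:1805.00466.

\bibitem{HN} E.~Habbestad and S.~Neshveyev,
\emph{Subproduct systems with quantum group symmetry}, arXiv:2111.10911.

\bibitem{Jo} V.\,F.\,R.~Jones, \emph{Index for subfactors},
Invent. Math. {\bf 72} (1983), 1--25.

\bibitem{Ko} T.\,H.~Koornwinder,
\emph{Clebsch--Gordan coefficients for $SU(2)$ and Hahn polynomials},
Report ZW 160/81, Mathematisch Centrum, Amsterdam, 1981.

\bibitem{Le} G.~Lechner,
\emph{The classification problem for unitary R-matrices with two eigenvalues},
arXiv:2603.20158.

\bibitem{RW} E.\,C.~Rowell and Z.~Wang,
\emph{Localization of unitary braid group representations},
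Commun. Math. Phys. {\bf 311} (2012), 595--615.

\bibitem{SG} K.~Schulten and R.\,G.~Gordon,
\emph{Exact recursive evaluation of $3j$- and $6j$-coefficients for
quantum-mechanical coupling of angular momenta},
J.~Math. Phys. {\bf 16} (1975), 1961--1970.

\bibitem{TL} H.\,N.\,V.~Temperley and E.\,H.~Lieb,
\emph{Relations between the `percolation' and `colouring' problem and other
graph-theoretical problems associated with regular planar lattices: some exact
results for the `percolation' problem},
Proc. Roy. Soc. London A {\bf 322} (1971), 251--280.

\bibitem{We} H.~Wenzl, \emph{On sequences of projections},
C.~R. Math. Rep. Acad. Sci. Canada {\bf 9} (1987), 5--9.

\end{thebibliography}

\end{document}
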